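\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\DeclareMathOperator{\Bin}{Bin}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf Boolean functions with many prime implicants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A {\em prime implicant} of a Boolean function is a maximal subcube on which the
function equals~$1$. Let $M(n)$ be the largest number of prime implicants that a
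function of $n$ variables can have. Chandra and Markowsky showed in 1978 that
$$
\frac{3^n}{n}\ll M(n)\ll\frac{3^n}{\sqrt n},
$$
and the gap of $\sqrt n$ between these bounds has remained open. We prove that
$$
M(n)\ge\frac{3^n}{\sqrt n}\,\exp\big(-C\sqrt{\log n}\,\big)
$$
for an absolute constant $C$, so that $M(n)=3^n/n^{1/2+o(1)}$. As an application,
we show that symmetric functions, which supplied the previous lower bound, fall
short of the maximum by a factor of $n^{1/2-o(1)}$.

The same construction works for prime implicants of any prescribed length. For all
$n\ge k$, it gives a function of $n$ variables for which a proportion $k^{-o(1)}$ of
all conjunctions of $k$ literals are prime implicants.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A conjunction of literals is an \emph{implicant} of a Boolean function $f$ if it
forces $f$ to equal~$1$. It is a \emph{prime implicant} if no literal can be deleted
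without destroying this property. Geometrically, the prime implicants are the maximal
subcubes of $\{0,1\}^n$ contained in $f^{-1}(1)$. Listing them is the first step of
the Quine--McCluskey method for minimizing disjunctive normal forms, and their number
has been studied since the 1950s (see the survey~\cite{SapChu}).

Let $M(n)$ denote the largest number of prime implicants of a function of $n$
variables. The classical example, which goes back to Dunham and
Fridshal~\cite{DunFri}, is the \emph{belt function} of $n=3m$ variables. It equals $1$
when the number of true variables lies between $m$ and $2m$. Its prime implicants are
the conjunctions of $m$ positive and $m$ negative literals, and there are
$(3m)!/m!^3\asymp 3^n/n$ of these. In the other direction, the prime implicants of any
function form an antichain among the $3^n$ subcubes. Chandra and
Markowsky~\cite{ChaMar} proved that
\begin{equation}
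\label{eq:CM}
\frac{3^n}{n}\ll M(n)\ll\frac{3^n}{\sqrt n},
\end{equation}
which leaves the following question.

\begin{problem}
\label{prob:gap}
Which power of $n$ is the correct one in~\eqref{eq:CM}?
\end{problem}

\noindent Igarashi~\cite{Iga} improved the lower bound, but not its order of
magnitude. More recently, Chukhrov showed that the belt function is extremal in a
local sense~\cite{Chu1} and studied the structure of extremal functions~\cite{Chu2}.
Both of his papers record the gap of $\sqrt n$, and we know of no later improvement.
Sharp bounds are known for some restricted classes of functions (see for
example~\cite{SST,Tal}).

Our main result answers Problem~\ref{prob:gap}: the upper bound has the correct
exponent.

\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ such that
$$
M(n)\ge\frac{3^n}{\sqrt n}\,\exp\big(-C\sqrt{\log n}\,\big)
$$
for all $n\ge2$. Consequently $M(n)=3^n/n^{1/2+o(1)}$.
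\end{theorem}

\begin{remark}
The theorem reduces the ratio between the upper and lower bounds from $\sqrt n$ to
$\exp(O(\sqrt{\log n}))$. We do not determine whether this last factor can be removed,
that is, whether $M(n)\asymp3^n/\sqrt n$.
\end{remark}

A Boolean function is \emph{symmetric} if its value depends only on the number of true
variables, as is the case for the belt function. Theorem~\ref{thm:main} shows that such
functions are far from extremal.

\begin{corollary}
\label{cor:symmetric}
A symmetric function of $n$ variables has at most $n^{-1/2+o(1)}M(n)$ prime
implicants. In particular, when $n$ is large, no symmetric function attains the maximum.
\end{corollary}

One can refine the problem by prescribing the \emph{length} of the implicants, that is,
their number of literals. Let $M(n,k)$ be the largest number of prime implicants of
length $k$ of a function of $n$ variables. There are $2^k\binom nk$ conjunctions of
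length $k$ in all. A belt function makes a proportion of order $k^{-1/2}$ of them
prime, and we raise this proportion to $k^{-o(1)}$, uniformly in~$n$.

\begin{theorem}
\label{thm:length}
There is an absolute constant $C$ such that for all $n\ge k\ge2$,
$$
M(n,k)\ge 2^k\binom nk\exp\big(-C\sqrt{\log k}\,\big).
$$
\end{theorem}

To prove this we treat positive and negative literals separately. We identify the cube
on a finite set $V$ of variables with the family of subsets of~$V$. Unless we say
otherwise, $V=[n]=\{1,\dots,n\}$. For disjoint sets $A,B\subseteq V$, put
$$
Q(A,B)=\{z\subseteq V\colon A\subseteq z,\ z\cap B=\varnothing\}.
$$
This is the subcube with positive literals $A$ and negative literals $B$, and we call
$(|A|,|B|)$ its \emph{type}. We describe a function by its set $\cZ$ of zeros. Thus
$Q(A,B)$ is a prime implicant exactly when it misses $\cZ$, while
$Q(A\setminus\{x\},B\setminus\{x\})$ meets $\cZ$ for every $x\in A\cup B$. Let us call
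$Q(A,B)$ \emph{half-prime for $\cZ$} if it misses $\cZ$, while $Q(A\setminus\{x\},B)$
meets $\cZ$ for every $x\in A$.

The zero set of the belt function consists of two Hamming balls. The ball
$\{z\colon|z|<m\}$ makes a subcube of type $(a,b)$ half-prime exactly when $a=m$, and
among subcubes of length $k$ this equation holds with probability $O(k^{-1/2})$. The
next theorem replaces the equation with a congruence.

\begin{theorem}
\label{thm:half}
There are absolute constants $C_0$ and $k_0$ with the following property. Let
$n,k,L,\rho$ be integers with $n\ge k\ge k_0$ and $10\le L\le\sqrt k$. Then there is a
random family $\cZ$ of subsets of $[n]$ such that each subcube whose type $(a,b)$
satisfies
\begin{equation}
\label{eq:types}
a+b=k,\qquad |a-k/2|\le\sqrt k,\qquad a\equiv\rho\pmod L
\end{equation}
is half-prime for $\cZ$ with probability at least $k^{-C_0/\log L}$.
\end{theorem}

The family $\cZ$ is a union of many random pieces. Each piece is the product of a
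Hamming ball on most of the variables and an auxiliary random set on the rest, and the
radii of the balls lie in one residue class modulo~$L$. The auxiliary set is designed so
that, in a suitable weighted sense, a subcube meeting it has a prescribed number of
literals of each sign among those remaining variables, up to a bounded error. The
congruence on the radii then becomes a congruence on~$a$. The probabilistic tools are
classical: random codes in the manner of Shannon, the splitting property of Poisson
processes, and exponential tilting with a local estimate, as in the large deviation
theorems of Cram\'er and of Bahadur and Ranga Rao~\cite{BahRao}.

In Section~\ref{sec:deductions} we deduce all of the other results from
Theorem~\ref{thm:half}, which is then proved in Section~\ref{sec:proof}. The constants
implied by $O$, $\ll$, $\gg$ and $\asymp$ are always absolute.

\section{Short deductions}
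\label{sec:deductions}

We first record two standard estimates for the binomial probabilities
$$
\Bin(N,p;i)=\binom Ni p^i(1-p)^{N-i}.
$$
We need them uniformly in $p$, so we include the proof. After that we derive
Theorem~\ref{thm:length}, Theorem~\ref{thm:main} and Corollary~\ref{cor:symmetric} in
turn.

\begin{lemma}
\label{lem:binomial}
Let $0\le i\le N$ be integers, let $0<p<1$, and put $\sigma=\sqrt{Np(1-p)}$. Then
\begin{itemize}
\item[$(i)$] $\Bin(N,p;i)\ll(1+\sigma^2)^{-1/2}$;
\item[$(ii)$] if $\sigma\ge6$ and $|i-Np|\le3\sigma$, then $\Bin(N,p;i)\gg1/\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
At the point $\theta$, the characteristic function of the binomial distribution has
absolute value $(1-4p(1-p)\sin^2(\theta/2))^{N/2}$. Fourier inversion therefore gives
$$
\Bin(N,p;i)\le\frac1{2\pi}\int_{-\pi}^{\pi}\exp\big(-2\sigma^2\sin^2(\theta/2)\big)\,d\theta
\ll(1+\sigma^2)^{-1/2}.
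$$
Under the hypotheses of $(ii)$ we have $|i-Np|\le\sigma^2/2\le\frac12\min\{Np,N(1-p)\}$.
Hence $0<i<N$ and $i(N-i)/N\asymp\sigma^2$. Put $q=i/N$. By Stirling's formula,
$\Bin(N,p;i)\asymp\sigma^{-1}e^{-ND}$, where
$$
D=q\log\frac qp+(1-q)\log\frac{1-q}{1-p}\le\frac{(q-p)^2}{p(1-p)}\le\frac9N.
$$
The first of these inequalities follows from $\log x\le x-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}, assuming Theorem~\ref{thm:half}]
The function that equals $1$ when at least $k$ variables are true shows that
$M(n,k)\ge\binom nk$. By enlarging $C$ we may therefore assume that $k$ is large. Put
$L=\lceil\exp(\sqrt{\log k})\rceil$, so that $10\le L\le\sqrt k$. Let $\cZ_1$ and $\cZ_2$
be independent random families supplied by Theorem~\ref{thm:half} with $\rho=0$ and
$\rho=k$, respectively. Let $f$ be the function whose zero set is
$$
\cZ=\cZ_1\cup\{[n]\setminus z\colon z\in\cZ_2\}.
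$$
Complementation maps $Q(B,A)$ onto $Q(A,B)$. It follows that if $Q(A,B)$ is half-prime
for $\cZ_1$ and $Q(B,A)$ is half-prime for $\cZ_2$, then $Q(A,B)$ is a prime implicant
of~$f$.

Suppose that $Q(A,B)$ has type $(a,b)$, where $a+b=k$, $|a-k/2|\le\sqrt k$ and $L\mid a$.
Then also $|b-k/2|\le\sqrt k$ and $b\equiv k\pmod L$. By independence, $Q(A,B)$ is a prime
implicant of $f$ with probability at least $k^{-2C_0/\log L}$. There are at least
$\sqrt k/L$ admissible values of $a$. By Lemma~\ref{lem:binomial}$(ii)$, each of them
accounts for $\binom nk\binom ka\gg2^k\binom nk/\sqrt k$ subcubes. Taking expectations, we
find that
$$
M(n,k)\gg2^k\binom nk\,\frac{k^{-2C_0/\log L}}{L}
\gg2^k\binom nk\exp\big(-(2C_0+1)\sqrt{\log k}\,\big).
$$
The implied constant can be absorbed into~$C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:length}]
Take $k=\lceil2n/3\rceil$, so that $2\le k\le n$. Then
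$$
2^k\binom nk=3^n\Bin(n,\tfrac23;k)\gg\frac{3^n}{\sqrt n},
$$
by Lemma~\ref{lem:binomial}$(ii)$ when $n$ is large and trivially when $n$ is bounded.
Since $M(n)\ge M(n,k)$, the first assertion follows after enlarging~$C$. The second follows
from the first and the upper bound in~\eqref{eq:CM}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:symmetric}, assuming Theorem~\ref{thm:main}]
We only need the familiar fact that a symmetric function $f$ has $O(3^n/n)$ prime
implicants. The members of a subcube of type $(a,b)$ have sizes $a,a+1,\dots,n-b$. Such a
subcube is thus a prime implicant exactly when these sizes form a maximal run on which
$f=1$. The corresponding intervals $[a,n-b]$ are disjoint, so at most one of them
contains $n/2$. That interval contributes
$$
\frac{n!}{a!\,b!\,(n-a-b)!}\ll\frac{3^n}n
$$
prime implicants. Every other prime implicant has $a>n/2$ or $b>n/2$, and the number of
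subcubes with this property is at most
$$
2\sum_{a>n/2}\binom na2^{n-a}\le2\cdot2^{3n/2}\ll\frac{3^n}{n}.
\qedhere
$$
\end{proof}

\section{Proof of Theorem~\ref{thm:half}}
\label{sec:proof}

The main step is the construction of the auxiliary random set, which is carried out in
Proposition~\ref{prop:corner} below. Let $h(a,b)$ be a function of two nonnegative
integers. We call $h$ \emph{realizable} if for every finite set $V$ there is a random
family of subsets of $V$ that meets each subcube of type $(a,b)$ with probability exactly
$h(a,b)$, for all $a,b$ with $a+b\le|V|$.

\begin{lemma}
\label{lem:operations}
The following functions are realizable:
\begin{itemize}
\item[$(i)$] $p^a(1-p)^b$, for any $0<p<1$;
\item[$(ii)$] $1-\exp(-\lambda h(a,b))$, for any $\lambda>0$ and any realizable $h$;
\item[$(iii)$] the function
$$
\sum_{i=0}^a\sum_{j=0}^b\Bin(a,\tfrac12;i)\Bin(b,\tfrac12;j)\,h_1(i,j)\,h_2(a-i,b-j),
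$$
for any realizable $h_1$ and $h_2$.
\end{itemize}
\end{lemma}

\begin{proof}
For $(i)$, take the family consisting of one random set, which contains each element of
$V$ independently with probability~$p$. For $(ii)$, take the union of a Poisson number,
with mean $\lambda$, of independent families realizing~$h$. The number of these that meet
a given subcube of type $(a,b)$ is Poisson with mean $\lambda h(a,b)$.

For $(iii)$, split $V$ into parts $V_1$ and $V_2$ by tossing a fair coin for each element.
Given the split, choose independent families $\cY_1$ on $V_1$ and $\cY_2$ on $V_2$ that
realize $h_1$ and $h_2$. The family $\{z_1\cup z_2\colon z_1\in\cY_1,\ z_2\in\cY_2\}$ meets
$Q(A,B)$ if and only if $\cY_t$ meets the subcube $Q(A\cap V_t,B\cap V_t)$ on $V_t$ for
both $t=1$ and $t=2$. Conditioning on $i=|A\cap V_1|$ and $j=|B\cap V_1|$ gives the stated
formula.
\end{proof}

For the rest of the paper we fix the two constants
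\begin{equation}
\label{eq:uv}
u=\bigg(\Big(\frac56\Big)^{2}\,\frac{15}{16}\bigg)^{1/3}
\quad\text{and}\quad
v=\bigg(\Big(\frac{13}{18}\Big)^{2}\Big(\frac{15}{16}\Big)^{2}\bigg)^{1/3}.
\end{equation}
Since $u^3=125/192$ and $v^3=4225/9216$, we have
\begin{equation}
\label{eq:uvbounds}
0.75<v<u<0.87.
\end{equation}
We give the type $(a,b)$ the multiplicative weight $u^{-a}v^{-b}$. The next result says
that a realizable function can have a positive proportion of its total weight at a single
prescribed type, however far that type is from the origin.

\begin{proposition}
\label{prop:corner}
For all integers $a_0\ge b_0\ge1$ there is a realizable function $H$ such that
\begin{itemize}
\item[$(i)$] $H(a_0,b_0)=1-1/e$;
\item[$(ii)$] $\displaystyle\sum_{a,b\ge0}H(a,b)\,u^{-a}v^{-b}\ll u^{-a_0}v^{-b_0}$.
\end{itemize}
\end{proposition}

\begin{remark}
It is essential that the constant in $(ii)$ does not depend on $a_0$ or $b_0$. The
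operation in Lemma~\ref{lem:operations}$(ii)$ behaves like $\min\{1,\lambda h\}$, so it
concentrates the weight in one direction. We apply it twice, and we use
Lemma~\ref{lem:operations}$(iii)$ in between to make the two directions different.
\end{remark}

\begin{proof}
Let $\gamma=(\sqrt5-1)/2$, and for $m\in\Z$ put $R(m)=1-\exp(-\gamma^m)$. Then
\begin{equation}
\label{eq:Rbound}
R(m)\le\min\{1,\gamma^m\}\le y^m\qquad(m\in\Z,\ \gamma\le y\le1).
\end{equation}
Because $1-\gamma=\gamma^2$, Lemma~\ref{lem:operations}$(i)$ shows that $\gamma^{a+2b}$ is
realizable. By part $(ii)$ of that lemma with $\lambda=\gamma^{-T}$, the function
$R(a+2b-T)$ is realizable for every integer~$T$.

Let $X_{a,b}=I+2J$, where $I$ and $J$ are independent binomial variables with parameters
$(a,\frac12)$ and $(b,\frac12)$. Define $X^*_{a,b}$ in the same way, using the parameters
$(a,\frac25)$ and $(b,\frac4{13})$. Comparing generating functions, we see that
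\begin{equation}
\label{eq:tilt}
\Prob(X_{a,b}=t)=\Big(\frac56\Big)^a\Big(\frac{13}{18}\Big)^b\Big(\frac32\Big)^t\,
\Prob(X^*_{a,b}=t)\qquad(t\in\Z).
\end{equation}
By conditioning on the second binomial variable and applying
Lemma~\ref{lem:binomial}$(i)$ to the first, we obtain
\begin{equation}
\label{eq:atomupper}
\Prob(X^*_{a,b}=t)\ll(a+1)^{-1/2}\qquad(a,b\ge0,\ t\in\Z).
\end{equation}
Now let $T$ be a most likely value of $X^*_{a_0,b_0}$. This variable has variance at most
$a_0/4+b_0\le2a_0$. By Chebyshev's inequality, at least half of its mass lies on
$O(\sqrt{a_0})$ integers, and so
\begin{equation}
\label{eq:atomlower}
\Prob(X^*_{a_0,b_0}=T)\gg a_0^{-1/2}.
\end{equation}

Put $T'=a_0+2b_0-T$. Lemma~\ref{lem:operations}$(iii)$, applied to $R(a+2b-T)$ and
$R(a+2b-T')$, shows that
$$
G(a,b)=\sum_{t\in\Z}\Prob(X_{a,b}=t)\,R(t-T)\,R(a+2b-t-T')
$$
is realizable. From now on we write $a=a_0+i$ and $b=b_0+j$. Substituting $t=T+m$ and
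using~\eqref{eq:tilt}, we get
\begin{equation}
\label{eq:G}
G(a,b)=\Gamma\,\Big(\frac56\Big)^i\Big(\frac{13}{18}\Big)^j
\sum_{m\in\Z}\Prob(X^*_{a,b}=T+m)\Big(\frac32\Big)^mR(m)\,R(i+2j-m),
\end{equation}
where $\Gamma=(5/6)^{a_0}(13/18)^{b_0}(3/2)^T$. When $i=j=0$, the term $m=0$
and~\eqref{eq:atomlower} give
\begin{equation}
\label{eq:Glower}
G(a_0,b_0)\gg\Gamma a_0^{-1/2}.
\end{equation}

For an upper bound, let $y$ be either $1$ or $15/16$. By~\eqref{eq:Rbound} we have
$R(i+2j-m)\le y^{i+2j}y^{-m}$. Moreover $3/2\le3/(2y)\le8/5<1/\gamma$, so that
$$
\sum_{m\in\Z}\Big(\frac3{2y}\Big)^mR(m)
\le\sum_{m<0}\Big(\frac32\Big)^m+\sum_{m\ge0}\Big(\frac{8\gamma}5\Big)^m\ll1.
$$
Inserting these estimates and~\eqref{eq:atomupper} into~\eqref{eq:G} yields
$$
G(a,b)\ll\Gamma\,(a+1)^{-1/2}\Big(\frac56\Big)^i\Big(\frac{13}{18}\Big)^jy^{i+2j}.
$$
Since $a_0\le(a+1)(1+|i|)$, it follows from~\eqref{eq:Glower} that for all $a,b\ge0$,
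\begin{equation}
\label{eq:Gratio}
\frac{G(a,b)}{G(a_0,b_0)}\ll(1+|i|)^{1/2}\exp\big(-\max\{\ell_1,\ell_2\}\big),
\end{equation}
where
$$
\ell_1=i\log\tfrac65+j\log\tfrac{18}{13}
\quad\text{and}\quad
\ell_2=\ell_1+(i+2j)\log\tfrac{16}{15}.
$$
These two linear forms in $(i,j)$ are linearly independent, because $18/13\ne(6/5)^2$.
Hence there is an absolute constant $\kappa>0$ such that
$\max\{|\ell_1|,|\ell_2|\}\ge3\kappa(|i|+|j|)$.

Finally, define
$$
H(a,b)=1-\exp\bigg(-\frac{G(a,b)}{G(a_0,b_0)}\bigg).
$$
This function is realizable by Lemma~\ref{lem:operations}$(ii)$, and it satisfies
conclusion~$(i)$. It is bounded both by $1$ and by the left-hand side
of~\eqref{eq:Gratio}, so
$$
H(a,b)\ll(1+|i|)^{1/2}\exp\big(-\max\{0,\ell_1,\ell_2\}\big).
$$
The largest of three real numbers exceeds their mean by at least a third of the difference
between the largest and the smallest. Therefore
$$
\max\{0,\ell_1,\ell_2\}\ge\frac{\ell_1+\ell_2}3+\frac{\max\{|\ell_1|,|\ell_2|\}}3
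\ge\frac{\ell_1+\ell_2}3+\kappa(|i|+|j|).
$$
By~\eqref{eq:uv} we have $\exp(-(\ell_1+\ell_2)/3)=u^iv^j$. We conclude that
$$
\sum_{a,b\ge0}H(a,b)\,u^{a_0-a}v^{b_0-b}
\ll\sum_{i,j\in\Z}(1+|i|)^{1/2}e^{-\kappa(|i|+|j|)}\ll1,
$$
which is conclusion~$(ii)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Throughout, $k_0$ is a sufficiently large absolute constant. We begin by choosing the
parameters. Put
$$
\varepsilon=\frac1L,\qquad s=1-\frac{u-v}{L-1},\qquad w=1-\varepsilon+\varepsilon v.
$$
The number $s$ has been chosen so that also
\begin{equation}
\label{eq:balance}
w=(1-\varepsilon)s+\varepsilon u.
\end{equation}
Since $v<u$, we have $0<s<1$ and
\begin{equation}
\label{eq:sL}
1-s^L\ge1-e^{-(u-v)}\gg1.
\end{equation}
Let $\alpha=\varepsilon u/w$ and $\beta=\varepsilon v/w$. From~\eqref{eq:uvbounds} and
$0.9\le w\le1$ we get
\begin{equation}
\label{eq:alphabeta}
0.75\,\varepsilon<\beta<\alpha<0.97\,\varepsilon.
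\end{equation}
Set $a_0=\lfloor\alpha k/2\rfloor$ and $b_0=\lfloor\beta k/2\rfloor$. As
$\varepsilon k\ge\sqrt k$ is large, we have $a_0\ge b_0\ge1$. Let $H$ be the function
given by Proposition~\ref{prop:corner}.

Next we construct $\cZ$. For an integer $r\ge0$, a \emph{piece of radius $r$} is generated
as follows. Choose $P\subseteq[n]$ by including each element independently with
probability~$\varepsilon$. Given $P$, choose a random family $\cY$ of subsets of $P$ that
realizes~$H$. The piece is the family
$$
\{z\subseteq[n]\colon z\cap P\in\cY,\ |z\setminus P|\le r\},
$$
and we regard the data $(r,P,\cY)$ as attached to it. The piece meets a subcube $Q(A,B)$
if and only if
\begin{equation}
\label{eq:meets}
\cY\text{ meets the subcube }Q(A\cap P,B\cap P)\text{ on }P,
\quad\text{and}\quad |A\setminus P|\le r.
\end{equation}
Let $\cR$ be the set of integers $r\ge0$ with $r\equiv\rho-a_0-1\pmod L$, and let
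$\Lambda>0$ be a number to be specified below. Independently for each $r\in\cR$, generate
a Poisson number, with mean $\Lambda s^r$, of independent pieces of radius~$r$. Since
$s<1$, there are almost surely finitely many pieces in all. Let $\cZ$ be their union.

Fix a subcube $Q=Q(A,B)$ whose type $(a,b)$ satisfies~\eqref{eq:types}.
By~\eqref{eq:alphabeta}, for large $k$ we have
\begin{equation}
\label{eq:fraction}
\frac{a_0}a\le\frac{0.97\,\varepsilon k/2}{k/2-\sqrt k}\le\frac1L.
\end{equation}
In particular $a-a_0-1\ge0$, and the congruence in~\eqref{eq:types} shows that
$a-a_0-1\in\cR$. Call a piece \emph{bad} if it meets~$Q$. Call it \emph{good} if
$$
r=a-a_0-1,\qquad|A\cap P|=a_0,\qquad|B\cap P|=b_0,
$$
and $\cY$ meets $Q(A\cap P,B\cap P)$. A good piece has $|A\setminus P|=r+1$.
By~\eqref{eq:meets}, it is not bad, and it meets $Q(A\setminus\{x\},B)$ for every
$x\in A\setminus P$. Consequently $Q$ is half-prime for $\cZ$ whenever both of the
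following events occur:
\begin{itemize}
\item[$(E_1)$] there is no bad piece;
\item[$(E_2)$] every $x\in A$ lies outside the set $P$ of some good piece.
\end{itemize}
The pieces form a Poisson process, and no piece is both good and bad. Thus the good pieces
and the bad pieces form independent Poisson processes, and the events $E_1$ and $E_2$ are
independent.

Let $\mu$ and $\nu$ be the expected numbers of bad and of good pieces. We claim that there
are absolute constants $c_1,c_2>0$ such that
\begin{equation}
\label{eq:claim}
\nu\ge c_1\Lambda\Delta\quad\text{and}\quad\mu\le c_2\Lambda\Delta,
\qquad\text{where }\Delta=\frac{w^ku^{-a_0}v^{-b_0}}{\varepsilon k}.
\end{equation}
To see this, note that~\eqref{eq:balance} and the definitions of $w$, $\alpha$ and $\beta$
give the identities
\begin{equation}
\label{eq:tilt2}
\begin{aligned}
\Bin(a,\varepsilon;i)\,s^{a-i}&=w^au^{-i}\Bin(a,\alpha;i),\\
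\Bin(b,\varepsilon;j)&=w^bv^{-j}\Bin(b,\beta;j).
\end{aligned}
\end{equation}
Since $k/3\le a,b\le k$, it follows from~\eqref{eq:alphabeta} that the variances
$a\alpha(1-\alpha)$ and $b\beta(1-\beta)$ both lie between $\varepsilon k/5$ and
$\varepsilon k$. Also, both $|a_0-a\alpha|$ and $|b_0-b\beta|$ are at most
$\varepsilon\sqrt k+1\le\sqrt{\varepsilon k}$, which is less than three standard deviations.
Lemma~\ref{lem:binomial} therefore shows that for all $i$ and $j$,
\begin{equation}
\label{eq:local}
\Bin(a,\alpha;i)\Bin(b,\beta;j)\ll\frac1{\varepsilon k}
\ll\Bin(a,\alpha;a_0)\Bin(b,\beta;b_0).
\end{equation}
Using~\eqref{eq:tilt2}, \eqref{eq:local} and Proposition~\ref{prop:corner}$(i)$, we find
that
\begin{align*}
\nu&=\Lambda s^{a-a_0-1}\Bin(a,\varepsilon;a_0)\Bin(b,\varepsilon;b_0)\,H(a_0,b_0)\\
&=\Lambda s^{-1}w^ku^{-a_0}v^{-b_0}\Bin(a,\alpha;a_0)\Bin(b,\beta;b_0)\,(1-1/e)
\gg\Lambda\Delta.
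\end{align*}
To estimate $\mu$, we condition on $i=|A\cap P|$ and $j=|B\cap P|$ in~\eqref{eq:meets}.
The sum of $s^r$ over those $r\in\cR$ with $r\ge a-i$ is at most $s^{a-i}/(1-s^L)$. Hence,
by~\eqref{eq:sL}, \eqref{eq:tilt2}, \eqref{eq:local} and
Proposition~\ref{prop:corner}$(ii)$,
\begin{align*}
\mu&=\Lambda\sum_{i=0}^a\sum_{j=0}^b\Bin(a,\varepsilon;i)\Bin(b,\varepsilon;j)\,H(i,j)
\sum_{\substack{r\in\cR\\ r\ge a-i}}s^r\\
&\ll\Lambda w^k\sum_{i=0}^a\sum_{j=0}^b\Bin(a,\alpha;i)\Bin(b,\beta;j)\,H(i,j)\,u^{-i}v^{-j}\\
&\ll\frac{\Lambda w^k}{\varepsilon k}\sum_{i,j\ge0}H(i,j)\,u^{-i}v^{-j}\ll\Lambda\Delta.
\end{align*}
This proves~\eqref{eq:claim}.

The number $\Delta$ does not depend on $Q$, so we may now set
$$
K=\bigg\lceil\frac{\log(2k)}{\log L}\bigg\rceil
\quad\text{and}\quad
\Lambda=\frac{8K}{c_1\Delta}.
$$
Then $\Prob(E_1)=e^{-\mu}\ge\exp(-8c_2K/c_1)$.

It remains to consider $E_2$. The number $N$ of good pieces is Poisson with mean
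$\nu\ge8K$, so Chebyshev's inequality gives
$$
\Prob(N<K)\le\Prob(|N-\nu|>\nu/2)\le\frac4\nu\le\frac12.
$$
Given $r$ and $P$, the probability that a piece is good depends on $P$ only through
$|A\cap P|$ and $|B\cap P|$. Therefore, conditionally on $N$, the sets $A\cap P$ belonging
to the good pieces are independent and uniformly distributed among the $a_0$-element
subsets of~$A$. If $N\ge K$, then by~\eqref{eq:fraction} the conditional probability that
some $x\in A$ lies in all of them is at most
$$
a\Big(\frac{a_0}a\Big)^K\le kL^{-K}\le\frac12.
$$
Thus $\Prob(E_2)\ge1/4$.

Since $10\le L\le\sqrt k$, we have $\log k/\log L\ge2$, and so
$K\le\log k/\log L+2\le2\log k/\log L$. The probability that $Q$ is half-prime for $\cZ$
is therefore at least
$$
\Prob(E_1)\,\Prob(E_2)\ge\frac14\exp\bigg(-\frac{16c_2}{c_1}\cdot\frac{\log k}{\log L}\bigg)
\ge k^{-C_0/\log L},
$$
with $C_0=1+16c_2/c_1$.
\end{proof}

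\end{document}
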